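# Finite-size magnetization of the Blume–Capel model on expander graphs along arbitrary approaches to criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ellis, Machta and Otto compared the finite-size and thermodynamic magnetizations of the mean-field Blume–Capel model along special sequences that approach criticality at polynomial speed. We prove a two-variable scaling law, with an error bound, that holds uniformly in the phase-coexistence region near all second-order points and the tricritical point. It gives a necessary and sufficient condition for the absolute spin per site to concentrate at the thermodynamic magnetization. The law also holds, with a graph-dependent free energy, on every regular graph whose nontrivial normalized eigenvalues are small in absolute value, including graphs of bounded degree. On random regular graphs of large fixed degree it holds with the Bethe free energy, outside a thin strip along the first-order curve. At the tricritical point of these graphs the total spin has order $n^{5/6}$ and a limiting density proportional to $e^{-cx^6}$. We also determine when a conjecture of Ellis, Machta and Otto on three-phase limits is true.

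## 1. Introduction

Near a critical point the thermodynamic magnetization of a spin system may be a poor estimate of the magnetization of a large finite sample. Ellis, Machta and Otto [11] studied this question for the Blume–Capel (B–C) model on the complete graph, and expressed the hope that it could be treated for short-range systems. This paper removes their hypotheses on the approach to criticality and carries the answer over to expander graphs of bounded degree.

An *interaction matrix* is a symmetric $n\times n$ matrix $A$ with nonnegative entries and row sums 1. The B–C model with inverse temperature $\beta$ and interaction strength $K$ is the probability measure on $\{-1,0,1\}^n$ given by
$$
P(\omega)\propto\exp\Big[\frac J2\langle\omega,A\omega\rangle-\beta\sum_i\omega_i^2\Big],\qquad J=2\beta K .
$$
The finite-size magnetization is $E|S_n/n|$, where $S_n=\sum_i\omega_i$. The model of [11] has $A=\Pi$, the matrix with all entries $1/n$. For a $d$-regular graph, $A$ is the adjacency matrix divided by $d$. We write $\lambda(A)$ for the spectral norm of $A-\Pi$.

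The sequences $(\beta_n,K_n)$ in [11] approach a second-order point or the tricritical point at speed $n^{-\alpha}$, and their rescaled free energies are assumed to converge to a polynomial. Let $m_n$ be the thermodynamic magnetization. Theorems 4.1–4.3 of [11] give, under further hypotheses, a threshold $\alpha_0$ such that $E|S_n/n|\sim m_n$ for $\alpha<\alpha_0$ and $E|S_n/n|\gg m_n$ for $\alpha>\alpha_0$.

To describe our results, let $G$ be the free-energy functional and $c$ its coefficient of $x^6$ at the tricritical point. Put $u_n=n[G(0)-G(m_n)]$ and $v_n=c\,n\,m_n^6$, and define
$$
\mathsf M[W]=\frac{\int_{\mathbb R}|x|e^{-W(x)}dx}{\int_{\mathbb R}e^{-W(x)}dx},\qquad
\Phi(u,v)=\mathsf M\big[(x^2-1)^2(u+vx^2)\big].
$$

1. **Arbitrary sequences.** On the complete graph, every sequence that approaches criticality with $m_n>0$ satisfies
$$
E|S_n/n|=m_n\,\Phi(u_n,v_n)\,\big[1+O(m_n^2+n^{-1/3})\big].\tag{1.1}
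$$
Moreover, $|S_n/n|/m_n\to1$ in mean if and only if $u_n\to\infty$. Table 1 lists all the regimes.
2. **Expanders.** Formula (1.1) holds whenever $\lambda(A)$ is below an absolute constant, once $G$ is replaced by a functional $G_A$ attached to $A$ (Theorem 4.1). The degree need not grow with $n$.
3. **Random regular graphs.** For large fixed $d$, (1.1) holds with error $o(1)$ and with the thermodynamic magnetization of the random $d$-regular graph (Theorem 4.2). Here we exclude sequences that both converge very slowly and stay very close to the first-order curve.
4. **Cases left open in [11].** We prove the two conjectures stated there on the first-order curve and complete the analysis of sequence 6. The three-phase limit conjectured for sequence 4(d) is true for $1/4\le\alpha<1/3$ and false for $\alpha<1/4$.

*Table 1. The ratio of the finite-size magnetization to $m_n$.*

| $\lim u_n$ | $\lim v_n$ | Limit of the ratio |
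|---|---|---|
| $\infty$ | no condition | $1$ |
| $u<\infty$ | $\infty$ | $1/(1+e^{-u})$ |
| $u<\infty$ | $v<\infty$, with $u+v>0$ | $\Phi(u,v)$ |
| $0$ | $0$ | $\infty$ |

The closest refinement of [11] is due to Ellis and Li [9]. For $\alpha<\alpha_0$ and a class of power-law sequences, they prove a conditional central limit theorem and find the mean deviation of $|S_n/n|$ from $m_n$. Scaling limits along power-law sequences appear in [4], and rates for them in [8]. All of these concern the complete graph.

On other graphs the closest results concern the Ising model, which has no tricritical point. Deb and Mukherjee [5] obtain the critical Curie–Weiss law on regular graphs with a spectral gap and degree $d\gg\sqrt n\log n$. Prodromidis and Sly [15] obtain a quartic law at the critical temperature on random $d$-regular graphs for every $d\ge3$, by small subgraph conditioning. We need a stronger spectral assumption than [5] and a larger degree than [15], and we do not treat lattices. On the other hand, we know of no earlier tricritical limit theorem on bounded-degree expanders, random or not.

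The main new estimate is Theorem 2.2(a), which bounds any fixed number of derivatives of $G_A$ uniformly in $n$. Its proof draws on two known ideas. A Gaussian transform makes a spin system with small spectral norm log-concave, as in Bauerschmidt and Bodineau [1]. Perturbative operator bounds beyond the plain $\ell^2$ estimate control higher cumulants, as in the work of Conlon and Spencer [3] on random surfaces. For random graphs we combine this estimate with the standard first-moment count (see [6]) and Ruozzi's inequality [16].

Section 2 defines the free-energy functionals, and Section 3 describes their shape near criticality. The main results are in Section 4. Section 5 applies them to the sequences of [11], and Section 6 relates them to finite-size scaling. Sections 7–10 contain the remaining proofs.

## 2. Free-energy functionals of the B–C model

We use the parameters $(\beta,J)\in\mathcal P=[0,2]\times[1,5]$. This rectangle contains all second-order points and the tricritical point of the mean-field model. Up to an additive constant, the functional of [11] is
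$$
G(x)=\tfrac12Jx^2-U(\beta,Jx),\qquad U(\beta,t)=\log(1+2e^{-\beta}\cosh t).
$$
For an interaction matrix $A$, set $B=A-\Pi$ and
$$
\psi_A(\beta,J,t)=\frac1n\log\sum_\omega\exp\Big[\frac J2\langle\omega,B\omega\rangle-\beta\sum_i\omega_i^2+tS_n\Big],
$$
$$
G_A(x)=\tfrac12Jx^2-\psi_A(\beta,J,Jx).
$$
Thus $G_\Pi=G$. The following lemma is the Hubbard–Stratonovich transformation, as used in [7, 11], applied only to the part $\Pi$ of $A$.

**Lemma 2.1.** *Let $\zeta$ be standard normal and independent of $\omega$. Then $X=S_n/n+\zeta/\sqrt{nJ}$ has a density $f$ proportional to $e^{-nG_A}$.*

*Proof.* Multiply $P(\omega)$ by $\exp[-nJ(x-S_n/n)^2/2]$, use $\langle\omega,\Pi\omega\rangle=S_n^2/n$, and sum over $\omega$. ∎

For random $d$-regular graphs we use the Bethe functional. Let $\pi$ range over symmetric laws of a pair $(s,s')\in\{-1,0,1\}^2$, and let $\nu$ be the marginal of $\pi$. Write $H$ for entropy, $R$ for relative entropy, and $\pi(\cdot),\nu(\cdot)$ for expectations. Define
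$$
\Sigma(\pi)=H(\nu)-\tfrac d2R(\pi\,|\,\nu\otimes\nu),
$$
$$
\psi^{(d)}(\beta,J,t)=\max_\pi\Big\{\Sigma(\pi)+\tfrac J2\big[\pi(ss')-\nu(s)^2\big]-\beta\nu(s^2)+t\nu(s)\Big\},
$$
and $G^{(d)}(x)=\frac12Jx^2-\psi^{(d)}(\beta,J,Jx)$. We check after Lemma 9.1 that its positive minimum point is the thermodynamic magnetization of the random graph.

For a function $\Gamma(\beta,J,x)$, let $[\Gamma]_k$ be the supremum on $\mathcal P\times[-2,2]$ of the absolute values of all partial derivatives of $\partial_x\Gamma$ of order at most $k$.

**Theorem 2.2.** *For each integer $k\ge2$ there are positive constants $\lambda_k,d_k,C_k$ with these properties.*

(a) *For every $n$ and every interaction matrix with $\lambda(A)\le\lambda_k$, we have $[G_A-G]_k\le C_k\lambda(A)^{1/k}$.*

(b) *For $d\ge d_k$, the function $G^{(d)}$ is smooth on $\mathcal P\times[-2,2]$ and $[G^{(d)}-G]_k\le C_k/d$.*

The next section describes all functionals that are close to $G$ in this sense.

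## 3. Phase-transition structure near criticality

Call $\Gamma(x)=\frac12Jx^2-\psi(\beta,J,Jx)$ *$\varepsilon$-admissible* if $\psi$ is even and 1-Lipschitz in its last variable, $\Gamma$ is smooth on $\mathcal P\times[-2,2]$, and $[\Gamma-G]_7\le\varepsilon$. By Theorem 2.2, this covers $G_A$ for small $\lambda(A)$ and $G^{(d)}$ for large $d$.

Write $\Gamma(x)=\Gamma(0)+ax^2+bx^4+O(x^6)$. A point of $\mathcal P$ is *critical* if $a=0$ and $b\ge0$. It is *second-order* if $b>0$ and *tricritical* if $b=0$. Let $m\ge0$ be the largest global minimum point of $\Gamma$, and put $\bar\Gamma=\Gamma-\Gamma(m)$. The phase-coexistence region is the set where $m>0$.

A point is *near-critical* if it is critical or if $0<m\le\delta$, with $\delta$ as in the next theorem. We set $p=\bar\Gamma(0)/m^4$ when $m>0$, and $p=b$ at a critical point. In both cases $p\ge0$.

**Theorem 3.1.** *There are absolute constants $\varepsilon_0,\delta,\kappa\in(0,1)$ and $C_0\ge1$ such that every $\varepsilon_0$-admissible $\Gamma$ has these properties.*

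(a) *The critical points form an arc ending at a unique tricritical point. That point is within $C_0[\Gamma-G]_7$ of $(\log4,3)$. The coefficient $c$ of $x^6$ there is within $C_0[\Gamma-G]_7$ of $9/40$ and lies in $[1/5,1/4]$. At every critical point, $0$ is the only global minimum point.*

(b) *At every near-critical point, $p\le C_0$ and the polynomial*
$$
V(x)=(x^2-m^2)^2(p+cx^2)
$$
*satisfies, for $|x|\le2$,*
$$
\kappa V\le\bar\Gamma\le C_0V,\qquad|\bar\Gamma-V|\le C_0(x^2+m^2)V.\tag{3.1}
$$
*For $|x|\ge2$ we have $\bar\Gamma(x)\ge x^2/8$.*

By (a) and continuity, $m\to0$ along any sequence converging to a critical point. Hence every such sequence in the coexistence region is eventually near-critical. The polynomial $V$ takes the place of the Ginzburg–Landau polynomials of [10, 11]. No scaling hypothesis is needed, because the error in (3.1) is relative.

## 4. Main results on the finite-size magnetization

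At a near-critical point, let $f_V$ be the probability density proportional to $e^{-nV}$. Put $u=npm^4=n\bar\Gamma(0)$ and $v=cnm^6$. If $m>0$, then
$$
nV(mz)=(z^2-1)^2(u+vz^2),\qquad\mathsf M[nV]=m\,\Phi(u,v).
$$
We measure the error of the approximation by
$$
\mathcal E=\int|f-f_V|\,dx+\left|\frac{E|S_n/n|}{\mathsf M[nV]}-1\right|.
$$

**Theorem 4.1 (expanders).** *There are absolute constants $\lambda_0>0$, $n_0$ and $C$ such that the following is true. Let $n\ge n_0$ and $\lambda(A)\le\lambda_0$. Then $\Gamma=G_A$ is $\varepsilon_0$-admissible, and at each of its near-critical points*
$$
\mathcal E\le C(m^2+n^{-1/3}).
$$

The case $A=\Pi$ is (1.1). In general the critical points and $m$ depend on $A$. The next theorem removes this dependence for random regular graphs.

**Theorem 4.2 (random regular graphs).** *For each $\sigma\in(0,1/6)$ there is $d_0$ such that the following is true for every fixed $d\ge d_0$. The functional $\Gamma=G^{(d)}$ is $\varepsilon_0$-admissible. For $dn$ even there are sets $\mathcal T_n$, containing a fraction $1-o(1)$ of the simple $d$-regular graphs on $n$ vertices, such that $\mathcal E\to0$ for any graphs in $\mathcal T_n$ and any near-critical points $(\beta_n,J_n)$ of $G^{(d)}$ that satisfy $m_n\to0$ and, for each large $n$,*
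$$
m_n\le n^{-\sigma}\quad\text{or}\quad u_n\ge(\log n)^2.\tag{4.1}
$$

Condition (4.1) is automatic for near-critical sequences converging to a second-order point, since then $u_n$ has the order of $nm_n^4$. Where it fails, $u_n/v_n$ is at most a negative power of $n$, so the three wells of $\Gamma$ have nearly equal depth.

The two theorems give the following classification. Every sequence has a subsequence in one of the four cases.

**Theorem 4.3.** *Consider a sequence of systems as in Theorem 4.1 or Theorem 4.2, with $n\to\infty$ and $0<m_n\to0$. Put $Y_n=S_n/(nm_n)$.*

(a) *$E\big||Y_n|-1\big|\to0$ if and only if $u_n\to\infty$. In that case $E|S_n/n|\sim m_n$ and*
$$
\sqrt{8(u_n+v_n)}\,(|Y_n|-1)\Longrightarrow N(0,1).
$$

(b) *If $u_n\to u<\infty$ and $v_n\to\infty$, then $E|Y_n|\to1/(1+e^{-u})$ and*
$$
Y_n\Longrightarrow\frac{e^{-u}\delta_0+\frac12\delta_1+\frac12\delta_{-1}}{1+e^{-u}}.
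$$

(c) *If $(u_n,v_n)$ has a finite limit $(u,v)\ne(0,0)$, then $E|Y_n|\to\Phi(u,v)$, and $Y_n$ converges weakly to the law with density proportional to $\exp[-(z^2-1)^2(u+vz^2)]$.*

(d) *If $u_n+v_n\to0$, then $E|S_n/n|\sim\mathsf M[n(p_nx^4+cx^6)]\gg m_n$.*

At a critical point, $V=bx^4+cx^6$. Since $X-S_n/n$ has order $n^{-1/2}$, we also get the following.

**Corollary 4.4.** *Consider a sequence of systems as in Theorem 4.1 or Theorem 4.2, each at the tricritical point of its functional. Then $c^{1/6}S_n/n^{5/6}$ converges weakly to the law with density proportional to $e^{-x^6}$, and $E|S_n/n|\sim\mathsf M[x^6]\,(cn)^{-1/6}$.*

## 5. Results for the sequences of Ellis, Machta and Otto

In this section $A=\Pi$, $\beta_c=\log4$ and $K(\beta)=(e^\beta+2)/(4\beta)$. Direct expansion, recorded in Section 8, gives $c=9/40$ and
$$
a=\frac{K}{K(\beta)}\,\beta\,[K(\beta)-K],\qquad b=-\tfrac34(\beta-\beta_c)+O\big((\beta-\beta_c)^2+|a|\big).\tag{5.1}
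$$

We first recover the main theorems of [11]. Under their hypotheses, $n^{\alpha/\alpha_0}[G(x/n^{\theta\alpha})-G(0)]$ converges locally uniformly to a polynomial $g$. Also $m_n\sim\bar x/n^{\theta\alpha}$, where $\bar x$ is the unique positive global minimum point of $g$ [11, Theorem 3.1]. Therefore
$$
u_n=n^{1-\alpha/\alpha_0}[-g(\bar x)+o(1)].
$$
Evaluating (3.1) at $2m_n$ shows that $u_n+v_n$ has the exact order $n^{1-\alpha/\alpha_0}$. Theorem 4.1 of [11] assumes $g(\bar x)<0$. Thus Theorems 4.1, 4.2 and 4.3 of [11] fall under cases (a), (d) and (c) of our Theorem 4.3, respectively. The same computation verifies (4.1) when these hypotheses are imposed on $G^{(d)}$.

*The first-order curve.* For $\beta>\beta_c$ there is exactly one value $K_1(\beta)$ of $K$ at which $G$ has three global minimum points [12, Theorem 3.8]. The next result proves conjectures 1 and 2 of [11, Section 5], which originate in [10].

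**Theorem 5.1.** *The function $K_1$ extends analytically through $\beta_c$, and*
$$
K_1(\beta)=K(\beta)-\frac5{8\beta_c}(\beta-\beta_c)^2+O(|\beta-\beta_c|^3).
$$
*In particular, $K_1'(\beta_c)=K'(\beta_c)$ and $K_1''(\beta_c)=\ell_c:=K''(\beta_c)-5/(4\beta_c)$, and $\ell_c<0<K''(\beta_c)$.*

*Proof.* Write $G(\sqrt y)-G(0)=yQ(y)$. Then $Q(y)=a+by+\tilde cy^2+\cdots$ is analytic in $(y,\beta,K)$. Near the tricritical point, $Q''\ge2/5$ on a fixed neighborhood of $0$. By Theorem 3.1(a), this neighborhood contains the squares of all global minimum points of $G$. The minimum point $y_*$ of $Q$ there and the value $Q_*=Q(y_*)$ are analytic, with
$$
y_*=-\frac b{2\tilde c}+O(b^2),\qquad Q_*=a-\frac{b^2}{4\tilde c}+O(|b|^3).
$$
At the tricritical point $\partial_KQ_*=-\beta_c$, so $Q_*=0$ defines $K$ as an analytic function of $t=\beta-\beta_c$. Along this curve $a=O(b^2)=O(t^2)$. By (5.1),
$$
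b=-\tfrac34t+O(t^2),\qquad y_*=\tfrac53t+O(t^2),\qquad a=\tfrac58t^2+O(|t|^3).
$$
For small $t>0$ the global minimum points on the curve are $0$ and $\pm\sqrt{y_*}$. So the curve is $K_1$, and its expansion follows from (5.1). Finally, $K''(\beta_c)=(\beta_c^2-2\beta_c+3)/\beta_c^3>0$ and $\ell_c=(12-8\beta_c-\beta_c^2)/(4\beta_c^3)<0$. ∎

*Sequence 4(d).* With $t=n^{-\alpha}$ and $\tilde\ell>K_1'''(\beta_c)$, this sequence is
$$
\beta_n=\beta_c+t,\qquad K_n=K(\beta_c)+K'(\beta_c)t+\ell_ct^2/2+\tilde\ell t^3/6 .
$$
It is conjectured in [11, Section 7] that for $\alpha<\alpha_0=1/3$ the law of $Y_n$ converges to $(1-2q)\delta_0+q\delta_1+q\delta_{-1}$ with $0<q<1/2$.

**Theorem 5.2.** *Put $\bar u=\frac5{18}\beta_c[\tilde\ell-K_1'''(\beta_c)]$. For $0<\alpha<1/3$, we have $Y_n\Rightarrow(1-2q)\delta_0+q\delta_1+q\delta_{-1}$ and $E|S_n/n|\sim2q\,m_n$, where*
$$
q=\begin{cases}1/2,&0<\alpha<1/4,\\ 1/[2(1+e^{-\bar u})],&\alpha=1/4,\\ 1/4,&1/4<\alpha<1/3.\end{cases}
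$$

*Proof.* By Theorem 5.1, $K_n-K_1(\beta_n)\sim[\tilde\ell-K_1'''(\beta_c)]t^3/6$. Hence $Q_*\sim-\beta_c[\tilde\ell-K_1'''(\beta_c)]t^3/6$ and $y_*\sim5t/3$. Since $Q(y)\ge Q_*+(y-y_*)^2/5$, the function $Q$ is negative only where $|y-y_*|=O(t^{3/2})$. Therefore $m_n^2\sim y_*$ and $G(m_n)-G(0)\sim y_*Q_*$. This gives
$$
u_n\sim\bar u\,n^{1-4\alpha},\qquad v_n\sim\tfrac{25}{24}\,n^{1-3\alpha}.
$$
Now apply Theorem 4.3(a) and (b). ∎

*Sequence 6.* Here $\beta_n=\beta_c-n^{-\alpha}$, and $K_n-K(\beta_n)$ is asymptotic to a positive multiple of $n^{-r\alpha}$ for an integer $r\ge3$. The range $\alpha>\alpha_0=1/(2r-1)$ is not covered by the theorems of [11].

**Theorem 5.3.** *Along sequence 6,*
$$
E|S_n/n|\sim\begin{cases}\mathsf M[\frac34x^4]\,n^{-(1-\alpha)/4},&\alpha_0<\alpha<1/3,\\[2pt] \mathsf M[\frac34x^4+\frac9{40}x^6]\,n^{-1/6},&\alpha=1/3,\\[2pt] \mathsf M[\frac9{40}x^6]\,n^{-1/6},&\alpha>1/3.\end{cases}
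$$

*Proof.* By [11, Theorem 5.6(a)], $m_n^2$ has order $n^{-(r-1)\alpha}$. By (5.1) and (8.3) below, $p_n\sim\frac34n^{-\alpha}$. So $u_n$ has order $n^{1-(2r-1)\alpha}$, and $v_n=o(u_n)$. Apply Theorem 4.3(d) and rescale $x$. ∎

## 6. Relation to finite-size scaling

The heuristic theory reviewed in [11, Section 6] uses one scaling variable, the ratio of the system size to the correlation volume. Formula (1.1) uses two. The variable $u$ is the free-energy advantage of an ordered phase over the disordered phase. When $u=0$, the barrier between these phases in $nV$ has height $4v/27$.

Near a second-order point $v/u\to0$, so one variable suffices. Near the tricritical point $u$ and $v$ can have different orders. This is why sequence 4(d) has two thresholds. The disordered phase acquires positive weight at $\alpha=1/4$, while the barrier stays high until $\alpha=1/3$.

## 7. Proof of Theorem 2.2

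In this section $C$ depends only on $k$.

*Proof of part (a).* Write $\lambda=\lambda(A)$ and $\epsilon=\lambda^{1/k}$. The case $\lambda=0$ is trivial, so assume $0<\lambda\le1/30$. We represent $\partial_t\psi_A$ by a diffusion and differentiate its paths in $w=(\beta,J,t)\in\mathcal P\times[-10,10]$.

*Step 1: the representation.* The matrix $\tilde B=B+2\lambda I$ has spectrum in $[\lambda,3\lambda]$. If $\xi$ is centered Gaussian with covariance $J\tilde B$, summing over $\omega$ gives
$$
e^{n\psi_A(w)}=E\exp\sum_iU(\beta+J\lambda,t+\xi_i).
$$
Let $\mu_w$ be the Gaussian law tilted by this exponential, and put $\Psi(w,s)=(\partial_tU)(\beta+J\lambda,t+s)$. Then
$$
\partial_t\psi_A(w)=\int\frac1n\sum_i\Psi(w,\xi_i)\,\mu_w(d\xi).
$$
Derivatives of $U$ are joint cumulants of a single spin and its square. Hence $\Psi$ and each of its derivatives are bounded uniformly in $s\in\mathbb R$, and $|\partial_s\Psi|\le1$. For $|\gamma|\le k$ we also have
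$$
|\partial_w^\gamma\Psi(w,s)-\partial_w^\gamma\partial_tU(\beta,t)|\le C(\lambda+|s|).\tag{7.1}
$$

Apply $\Psi$ coordinatewise, and let $\mathsf B$ be Brownian motion in $\mathbb R^n$. The Langevin equation
$$
d\xi=[-\xi+J\tilde B\,\Psi(w,\xi)]\,d\tau+(2J\tilde B)^{1/2}d\mathsf B
$$
has invariant law $\mu_w$. The map $J\tilde B\Psi(w,\cdot)$ has Euclidean Lipschitz constant at most $15\lambda\le1/2$. So two solutions driven by the same noise approach each other exponentially fast, and every solution converges in law to $\mu_w$.

Let $\eta$ be the stationary solution of $d\eta=-\eta\,d\tau+(2\tilde B)^{1/2}d\mathsf B$, which does not depend on $w$. We use the solution of the Langevin equation given by
$$
\xi(\tau)=\sqrt J\,\eta(\tau)+\int_0^\tau e^{-(\tau-\tau')}\tilde B\,J\Psi(w,\xi(\tau'))\,d\tau'.\tag{7.2}
$$
For each path of $\eta$, this solution is smooth in $w$. By Gronwall's inequality, each $w$-derivative is bounded on $[0,T]$ by a polynomial in $\sup_{[0,T]}|\eta|$, uniformly in $w$. Thus the moments below are finite on bounded time intervals, and we may differentiate under expectations.

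*Step 2: bounds uniform in $n$ and $\tau$.* For a random vector $Y$, put $\|Y\|_q=(E\,n^{-1}\sum_i|Y_i|^q)^{1/q}$. The norm of $B$ is $\lambda$ on $\ell^2$ and at most 2 on $\ell^\infty$. The Riesz–Thorin theorem gives
$$
\|\tilde BY\|_q\le4\epsilon\|Y\|_q\qquad(2\le q\le2k).\tag{7.3}
$$
Each $\eta_i(\tau)$ has variance at most $3\lambda$, so $\|\eta(\tau)\|_{2k}\le C\epsilon$. With $q_j=2k/\max(j,1)$, we claim that for small $\lambda$
$$
\sup_{\tau\ge0}\|\partial_w^\gamma\xi(\tau)\|_{q_j}\le C\epsilon\qquad(j=|\gamma|\le k).\tag{7.4}
$$

For $j=0$ this follows from (7.2), (7.3) and $|\Psi|\le1$. Let $j\ge1$, and assume the claim for lower orders. By the chain rule,
$$
\partial_w^\gamma[J\Psi(w,\xi)]=J\,\partial_s\Psi(w,\xi)\,\partial_w^\gamma\xi+Y .
$$
Here $Y$ is a finite sum of bounded functions times coordinatewise products $\partial_w^{\gamma_1}\xi\cdots\partial_w^{\gamma_l}\xi$, with $l\ge0$, $1\le|\gamma_i|<j$ and $\sum_i|\gamma_i|\le j$. Since $\sum_i1/q_{|\gamma_i|}\le1/q_j$, Hölder's inequality gives $\|Y\|_{q_j}\le C$.

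Let $N_T=\sup_{\tau\le T}\|\partial_w^\gamma\xi(\tau)\|_{q_j}$, which is finite. Differentiating (7.2) and using (7.3), we get
$$
N_T\le C\epsilon+4\epsilon(5N_T+C).
$$
If $\epsilon\le1/40$, this proves (7.4).

*Step 3: passage to the limit.* Define
$$
\varphi_\tau(w)=E\,\frac1n\sum_i\Psi(w,\xi_i(\tau))-\partial_tU(\beta,t).
$$
Expand $\partial_w^\gamma\varphi_\tau$, $|\gamma|\le k$, by the chain rule. The part with no derivative of $\xi$ is $O(\epsilon)$ by (7.1) and (7.4). Every other term is $O(\epsilon)$ by (7.4) and Hölder's inequality.

Consequently all iterated difference quotients of $\varphi_\tau$ of order at most $k$ are bounded by $C\epsilon$. As $\tau\to\infty$, $\varphi_\tau$ converges pointwise to the smooth function $\partial_t\psi_A-\partial_tU$. The difference quotients of this limit obey the same bound, and hence so do its derivatives. Substituting $t=Jx$ proves (a). ∎

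*Proof of part (b).* Put $\vartheta=J/d$, and let
$$
I(\vartheta,\nu)=\max_\pi\{\vartheta\,\pi(ss')-R(\pi\,|\,\nu\otimes\nu)\},
$$
where $\pi$ ranges over symmetric laws with marginal $\nu$. For $\nu$ in the open simplex, the maximum point is unique, interior and nondegenerate. So $I$ is smooth there for all real $\vartheta$, with $I(0,\nu)=0$ and $\partial_\vartheta I(0,\nu)=\nu(s)^2$. Hence $\varrho=I/\vartheta-\nu(s)^2$ extends smoothly to $\vartheta=0$, where it vanishes.

For $\vartheta>0$ we have $0\le\varrho\le\vartheta/2$ on the closed simplex. The lower bound comes from $\pi=\nu\otimes\nu$. The upper bound comes from $I\le\log(\nu\otimes\nu)(e^{\vartheta ss'})$ and Hoeffding's lemma. Now
$$
\psi^{(d)}=\max_\nu\{H(\nu)-\beta\nu(s^2)+t\nu(s)+\tfrac J2\varrho(\vartheta,\nu)\}.
$$
At $\vartheta=0$ the maximum equals $U(\beta,t)$ and is attained at a unique, interior, nondegenerate point. For small $\vartheta$, the bound on $\varrho$ forces all maximum points to be near this one, uniformly in $w$. By the implicit function theorem the maximum is smooth in $(w,\vartheta)$. Setting $\vartheta=J/d$ proves (b). ∎

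## 8. Proofs of Theorems 3.1 and 4.1

In this section $C$ denotes absolute constants.

*Proof of Theorem 3.1.* Put $L=1+e^\beta/2$ and $t=Jx$. Then
$$
G'(x)=\frac{(L-J)t+\sum_{j\ge1}(2j+1-J)\,t^{2j+1}/(2j+1)!}{L-1+\cosh t}.\tag{8.1}
$$
For $G$ this gives $a=J(L-J)/(2L)$. On the curve $J=L$ we have $\partial_Ja=-1/2$ and $b=J^2(3-J)/24$. So $(a,b)$ vanishes only at $(\log4,3)$. There the $\beta$-derivative of $b$ along the curve is $-3/4$, and the coefficient of $x^6$ is $9/40$. In particular, the Jacobian of $(a,b)$ is invertible at this point.

For admissible $\Gamma$, the map $(a,b)$ is a $C^1$-small perturbation of this one. By compactness and the implicit and inverse function theorems, its critical points form an arc ending at a unique zero $(\beta_*,J_*)$ of $(a,b)$. This zero and $c$ satisfy the stated bounds, and
$$
|(\beta,J)-(\beta_*,J_*)|\le C(|a|+|b|)\quad\text{on }\mathcal P.\tag{8.2}
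$$

Let $F(y)=\Gamma(\sqrt y)$. For a smooth even function $\phi$ we have $\phi'(x)/(2x)=\frac12\int_0^1\phi''(sx)\,ds$. Iterating this identity bounds the first four derivatives of $F$ on $[0,4]$ by $C$.

Fix a near-critical point. Put $\mu=0$ if it is critical and $\mu=m$ otherwise. Then $F'(\mu^2)=0$, and $p$ equals the divided difference $F[\mu^2,\mu^2,0]$. It follows that
$$
0\le p\le C,\qquad|a|+|b-p|\le C\mu^2.\tag{8.3}
$$
Newton's interpolation formula gives
$$
\Gamma(x)-\Gamma(\mu)=(x^2-\mu^2)^2\big(p+x^2F[\mu^2,\mu^2,0,x^2]\big).
$$
The last divided difference is $F'''(0)/6+O(\mu^2+x^2)$. By (8.2) and (8.3), it equals $c+O(p+\mu^2+x^2)$. Also
$$
x^2(p+\mu^2+x^2)\le C(p+cx^2)(x^2+\mu^2).
$$
This proves the second estimate in (3.1), and hence the upper bound in the first, with $\mu$ in place of $m$. It also gives $\Gamma(x)-\Gamma(\mu)\ge V(x)/2$ when $|x|$ and $\mu$ are at most an absolute constant $r\in(0,1)$.

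It remains to treat $|x|\ge r$. By (8.1), $G'>0$ on $(0,\infty)$ along the compact arc $J=L\le3$. By (8.3), all near-critical points lie arbitrarily close to this arc once $\varepsilon_0$ and $\delta$ are small. So $\Gamma(x)-\Gamma(\mu)\ge\Gamma(x)-\Gamma(0)$ is bounded below by a positive constant for $r\le|x|\le2$. For $|x|\ge2$, the Lipschitz property of $\psi$ gives
$$
\Gamma(x)-\Gamma(1)\ge J(|x|-1)^2/2\ge x^2/8.
$$
These bounds show that at a critical point $0$ is the only global minimum point. Thus $\mu=m$ in all cases, and the proof is complete. ∎

Next we estimate the integrals $I_j(s)=\int|x|^je^{-snV}dx$ for $j=0,1$. Put
$$
W(t)=V(m+t)=t^2(2m+t)^2\big(p+c(m+t)^2\big),\qquad t\ge0 .
$$
The ratio $W(t)/t^2$ is increasing, $W(t)\ge ct^6$, and $W(t)\le Ct^2$ for $t\le1$.

**Lemma 8.1.** *At every near-critical point, and for $j=0,1$, we have $I_j(1)\ge n^{-1/2}/C$ and*
$$
\int|x|^j\,|e^{-n\bar\Gamma}-e^{-nV}|\,dx\le C(m^2+n^{-1/3})\,I_j(1).
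$$

*Proof.* The lower bounds follow from
$$
I_0(1)\ge\int_0^1e^{-Cnt^2}dt,\qquad I_1(1)=\int_0^\infty e^{-n(y-m^2)^2(p+cy)}dy.
$$

We next show that $I_j(\kappa/2)\le CI_j(1)$. For $x\ge0$, let $t$ be the distance from $x$ to $\{0,m\}$. Then $V(x)\ge W(t)/C$:

- If $x\ge m$, then $V(x)=W(t)$.
- If $m/2\le x\le m$, then $m+t\le3x$, so $V(x)\ge W(t)/81$.
- If $x\le m/2$, then $V(x)\ge\frac9{16}m^4(p+ct^2)$, while $W(t)\le Cm^4(p+ct^2)$.

Define $t_0$ by $nW(t_0)=1$. Then $nW(t)\ge(t/t_0)^2$ for $t\ge t_0$, so
$$
I_j(\kappa/2)\le6\int_0^\infty(m+t)^je^{-nW(t)/C}dt\le Ct_0(m+t_0)^j\le CI_j(1).
$$
The last step uses $nV\le1$ on $[m,m+t_0]$.

Since $V\ge cx^6/4$ when $x^2\ge2m^2$, we have $x^2\le2m^2+CV^{1/3}$. For $|x|\le2$, (3.1) now gives
$$
|e^{-n\bar\Gamma}-e^{-nV}|\le C(m^2+V^{1/3})\,nVe^{-\kappa nV}\le C(m^2+n^{-1/3})\,e^{-\kappa nV/2}.
$$
Integrate this against $|x|^j$. The region $|x|>2$ contributes at most $Ce^{-n/C}\le Cn^{-1/3}I_j(1)$. ∎

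**Lemma 8.2.** *Suppose that $f$ is proportional to a function $g$ with $g(0)\le2$. Suppose also that $\int|x|^j|g-e^{-nV}|\,dx\le\eta I_j(1)$ for $j=0,1$, where $\eta\le1/2$. Then $\mathcal E\le C(\eta+n^{-1/2})$.*

*Proof.* Normalizing gives $\int|f-f_V|\le4\eta$ and $|E|X|/\mathsf M[nV]-1|\le4\eta$. Let $\phi$ be the standard normal density. For $y\in\mathbb R$ and $s>0$,
$$
0\le E|y+s\zeta|-|y|=2E(s\zeta-|y|)^+\le2s\,\phi(y/s).
$$
Take $s=(nJ)^{-1/2}$ and average over $y=S_n/n$. This gives $0\le E|X|-E|S_n/n|\le2f(0)/(nJ)$. Relative to $E|X|$, the error is at most
$$
\frac{2g(0)}{n\int|x|g\,dx}\le\frac8{nI_1(1)}\le Cn^{-1/2}.\qquad∎
$$

*Proof of Theorem 4.1.* By Theorem 2.2(a), choose $\lambda_0$ so that $G_A$ is $\varepsilon_0$-admissible. By Lemma 2.1, $f$ is proportional to $g=e^{-n\bar\Gamma}\le1$. Decrease $\delta$ and choose $n_0$ so that the factor $C(m^2+n^{-1/3})$ in Lemma 8.1 is at most $1/2$. Then apply Lemma 8.2. ∎

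## 9. Proof of Theorem 4.2

We compare $G_A$ with $G^{(d)}$ in two stages. Counting arguments give agreement to order $(\log n)/n$ at certain points. Theorem 2.2 then shows that the difference is constant up to $o(1/n)$ on the set that carries the mass. Constants may now depend on $d$ and $\sigma$. Put $\Delta=G_A-G^{(d)}$.

We use three published results, the first two for fixed $d\ge3$.

- With probability $1-o(1)$, all nontrivial adjacency eigenvalues of a uniform simple $d$-regular graph have absolute value at most $2\sqrt{d-1}+1$ (Friedman [13]).
- The configuration model is simple with probability bounded away from 0, and conditionally on this it is uniform (Bollobás [2]).
- Let $Z$ be the sum, over binary variables, of a product of nonnegative log-supermodular factors. The corresponding sum for any $N$-fold cover of the factor graph is at most $Z^N$ (Ruozzi [16, Theorem 4.1]).

**Lemma 9.1.** *There are sets $\mathcal T_n$ of probability $1-o(1)$ and numbers $\varepsilon_n=C(\log n)/n$ such that every graph in $\mathcal T_n$ has $\lambda(A)\le3/\sqrt d$ and satisfies the following on all of $\mathcal P$.*

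(a) *$\Delta(x)\ge-\varepsilon_n$ for all $x$.*

(b) *$\min_x[G_A(x)-hx]\le\min_x[G^{(d)}(x)-hx]+\varepsilon_n$ for $|h|\le1$.*

*Proof.* (a) Let $\mathcal N(\pi)$ count the configurations for which the empirical law of the spin pairs on directed edges is $\pi$. At most $e^{nH(\nu)}$ configurations have vertex law $\nu$. In the configuration model, each of them has edge law $\pi$ with probability
$$
\frac{\prod_s(dn\nu_s)!}{(dn-1)!!\,\prod_{s<s'}(dn\pi_{ss'})!\,\prod_s2^{dn\pi_{ss}/2}(dn\pi_{ss}/2)!}\le n^Ce^{-dnR(\pi|\nu\otimes\nu)/2},
$$
by Stirling's formula. There are only polynomially many possible $\pi$. By Markov's inequality, with probability $1-o(1)$ we have $\mathcal N(\pi)\le n^{C'}e^{n\Sigma(\pi)}$ for all of them.

Let $\mathcal T_n$ consist of the simple graphs with this property and with $\lambda(A)\le3/\sqrt d$. Since $\langle\omega,B\omega\rangle=n[\pi(ss')-\nu(s)^2]$, summing over $\pi$ gives $\psi_A\le\psi^{(d)}+\varepsilon_n$.

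(b) Define
$$
Z(h)=\sum_\omega\prod_ie^{-\beta\omega_i^2+h\omega_i}\prod_{\text{edges }ij}e^{J\omega_i\omega_j/d},
$$
$$
\Theta(\pi)=\Sigma(\pi)+\tfrac J2\pi(ss')-\beta\nu(s^2)+h\nu(s).
$$
Encode each spin as $\omega_i=\chi_i+\chi_i'-1$, with binary variables $\chi_i\ge\chi_i'$. The vertex factor, including the indicator of this constraint, is log-supermodular because it vanishes at $(0,1)$. The edge factors are log-supermodular because $J>0$. Hence the partition function of every $N$-fold cover of the graph is at most $Z(h)^N$.

Following Vontobel [14], average over covers in which each edge is replaced by an independent uniform matching between two fibers of size $N$. Fix a rational $\pi$, and take $N$ with $N\pi$ integral. There are $e^{NnH(\nu)+o(N)}$ configurations with law $\nu$ on every fiber. For each of them, a given matching has pair law $\pi$ with probability $e^{-NR(\pi|\nu\otimes\nu)+o(N)}$. So the average partition function is at least $e^{Nn\Theta(\pi)+o(N)}$. Letting $N\to\infty$ and using continuity in $\pi$, we obtain
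$$
\log Z(h)\ge n\max_\pi\Theta(\pi).
$$

Completing the square gives the two identities
$$
\int e^{-n[G_A(x)-hx]}dx=\sqrt{\frac{2\pi}{nJ}}\,e^{nh^2/(2J)}Z(h),\qquad
-\min_x[G^{(d)}(x)-hx]=\frac{h^2}{2J}+\max\Theta .
$$
Since $|G_A'(x)-Jx|\le J$, the integral is at most $C\exp(-n\min_x[G_A(x)-hx])$. Combining these facts proves (b). ∎

Take $\Gamma=G^{(d)}$. The lemma with $h=0$, together with the bound on $G_A'$, gives $f\le n^Ce^{-n\bar\Gamma}$. Hence $E|S_n/n|\to m$ at any fixed point of $\mathcal P$ where the global minimum points of $G^{(d)}$ are exactly $\pm m$. This identifies $m$ as the thermodynamic magnetization.

*Proof of Theorem 4.2.* Fix an integer $k>1/\sigma$, so that $k\ge7$, and put $\rho=n^{-1/k}$. By Theorem 2.2, choose $d_0$ so that $G^{(d)}$ is $\varepsilon_0$-admissible and $|\Delta^{(k)}|\le C$ on $[-2,2]$ for all graphs in $\mathcal T_n$. Throughout, $n$ is large and $m=m_n$.

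*Step 1: points where $\Delta$ is small.* Let $r$ be a fixed positive multiple of $\rho$, and put $h=W(r)/r\le1$. Let $x_*$ minimize $G_A(x)-hx$. Since $G_A'(x_*)=h$, we have $|x_*|\le2$. Lemma 9.1 gives
$$
|\Delta(x_*)|\le\varepsilon_n,\qquad\Gamma(x_*)-hx_*\le\min_x[\Gamma(x)-hx]+2\varepsilon_n .
$$
Put $t=x_*-m$ and $s=1/(2C_0)$, and compare with the point $x=m+sr$. By (3.1) and $W(sr)\le s^2W(r)$,
$$
\bar\Gamma(x_*)-ht\le(C_0s^2-s)W(r)+2\varepsilon_n\le-\tfrac14sW(r).
$$
The last step uses $W(r)\ge cr^6\gg\varepsilon_n$, which holds because $k\ge7$.

Since $\bar\Gamma\ge0$, it follows that $t\ge sr/4$. It also follows that $\kappa W(t)\le W(r)t/r$. Because $W(t)\ge(t/r)^2W(r)$ for $t\ge r$, this forces $t\le r/\kappa$.

Apply this with $r=[8/(s\kappa)]^j\rho$ for $j=1,\dots,k$. We obtain $k$ points of $[m,m+C\rho]$, at mutual distance at least $\rho$, at which $|\Delta|\le\varepsilon_n$.

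*Step 2: interpolation.* Let $T$ be the Taylor polynomial of $\Delta$ at $m$ of degree $k-1$. Then $|\Delta(x)-T(x)|\le C|x-m|^k$. Since $\rho^k=1/n$, we have $|T|\le C\varepsilon_n$ at the $k$ points of Step 1. By Lagrange's formula, all coefficients of $z\mapsto T(m+\rho z)$ are $O(\varepsilon_n)$. Therefore
$$
|\Delta(m)|\le C\varepsilon_n,\qquad|\Delta(x)-\Delta(m)|\le C\varepsilon_n|x-m|/\rho\quad\text{for }|x-m|\le\rho.\tag{9.1}
$$

*Step 3: comparison of densities.* By Lemma 2.1, $f$ is proportional to
$$
g=e^{-n\bar\Gamma}\,e^{-n[\Delta-\Delta(m)]}.
$$
Let $D=\{x:\big||x|-m\big|\le n^{-\sigma}\}$. By (9.1) and evenness, on $D$ we have
$$
n|\Delta-\Delta(m)|\le Cn^{1/k-\sigma}\log n\to0 .
$$
So $g=(1+o(1))e^{-n\bar\Gamma}$ uniformly on $D$. By Lemma 9.1(a) and (9.1), $g\le n^Ce^{-n\bar\Gamma}$ everywhere.

Now let $x\notin D$. If $|x|\le m/2$, then $m>n^{-\sigma}$, and (4.1) gives $nV(x)\ge\frac9{16}u_n\ge\frac12(\log n)^2$. If $|x|>m/2$, then
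$$
nV(x)\ge cn\big||x|-m\big|^6\ge cn^{1-6\sigma}.
$$
By Theorem 3.1(b), the integral of $(1+|x|)(g+e^{-n\bar\Gamma})$ outside $D$ decays faster than any power of $n$. The same estimates give $g(0)\le2$.

Combining these facts with Lemma 8.1 and $m_n\to0$, we get
$$
\int|x|^j|g-e^{-nV}|\,dx=o(I_j(1))\qquad(j=0,1).
$$
Lemma 8.2 now gives $\mathcal E\to0$. ∎

## 10. Proof of Theorem 4.3

Let $Z_n$ have density proportional to $e^{-P_n}$, where $P_n(z)=(z^2-1)^2(u_n+v_nz^2)$. Since $\mathcal E\to0$, the laws of $X/m_n$ and $Z_n$ differ by $o(1)$ in total variation, and $E|Y_n|\sim E|Z_n|$. Since $u_n+v_n\le Cnm_n^4$,
$$
\sqrt{u_n+v_n}\;E|X/m_n-Y_n|\le Cm_n\to0 .
$$
It therefore suffices to prove the stated limits for $Z_n$.

*Sufficiency in (a).* Suppose that $u_n\to\infty$, and fix $\eta\in(0,1/2)$. Where $||z|-1|\ge\eta$, we have $(z^2-1)^2\ge\kappa_\eta(1+z^2)$ for some $\kappa_\eta>0$. On this set
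$$
P_n(z)\ge\kappa_\eta[u_n+(u_n+v_n)z^2],
$$
so the integral of $(1+|z|)e^{-P_n}$ over it is $o((u_n+v_n)^{-1/2})$. On the complement,
$$
P_n(z)=4(u_n+v_n)(|z|-1)^2(1+O(\eta)).
$$
Letting $n\to\infty$ and then $\eta\to0$ gives the normal limit and $E|Z_n|\to1$. Thus the nonnegative variables $|Y_n|$ converge to 1 in probability, and their means converge to 1. Hence they converge in mean.

*Part (b).* Since $P_n(z)\ge v_nz^2(z^2-1)^2$, the integral of $(1+|z|)e^{-P_n}$ outside fixed neighborhoods of $0$ and $\pm1$ is exponentially small in $v_n$. Near 0 substitute $z=y/\sqrt{v_n}$, and near $\pm1$ substitute $z=\pm1+y/\sqrt{v_n}$. Then $P_n$ converges to $u+y^2$ and $4y^2$, respectively. By dominated convergence, the three masses multiplied by $\sqrt{v_n/\pi}$ tend to $e^{-u}$, $\frac12$ and $\frac12$. Both assertions follow.

*Part (c).* This follows from dominated convergence.

*Part (d).* Define $l_n>0$ by $n(p_nl_n^4+cl_n^6)=1$, and put $s_n=np_nl_n^4\in[0,1]$. Since $u_n+v_n\ge\min\{1,(m_n/l_n)^6\}$, we have $m_n/l_n\to0$. Moreover,
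$$
nV(l_nz)=(z^2-m_n^2/l_n^2)^2\big(s_n+(1-s_n)z^2\big).
$$
Dominated convergence along subsequences on which $s_n$ converges gives
$$
\mathsf M[nV]\sim l_n\,\mathsf M[s_nx^4+(1-s_n)x^6]=\mathsf M[n(p_nx^4+cx^6)].
$$
This has the order of $l_n$, which is much larger than $m_n$.

*Necessity in (a).* If $u_n$ does not tend to infinity, some subsequence falls under (b), (c) or (d). In case (b), $E|Y_n|$ has a limit below 1. In case (c), the limit law of $Y_n$ has a density. In case (d), $E|Y_n|\to\infty$. Each of these rules out $E\big||Y_n|-1\big|\to0$. ∎
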